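\documentclass[12pt]{amsart}
\usepackage[a4paper,left=3cm,right=3cm,top=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator*{\osc}{osc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Energy identity and Zoll families]{A characterisation of the energy identity and the no neck property for $\eps$-harmonic and $\alpha$-harmonic maps into three-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

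\begin{document}
\maketitle

\begin{quote}
\footnotesize
\textsc{Abstract.}
We determine the closed non-aspherical three-manifolds in which a single bubble of $\alpha$-harmonic or $\eps$-harmonic maps always forms without loss of energy. Either a finite cover fibres over the circle by minimal spheres, or the universal cover is a three-sphere with a Zoll family of minimal spheres. The same condition characterises the no neck property. It is satisfied by metrics without any isometries. For every metric that violates it we construct sequences on the disc which lose energy along a geodesic neck.
\end{quote}

\section{Introduction}

Let $N\subset\R^l$ be a smooth closed connected manifold with the induced metric. For maps $u$ from a Riemannian surface to $N$, the Dirichlet energy $E_0[u]=\frac12\int|\nabla u|^2$ has two standard regularisations,
\[
\bar E_\alpha[u]=\frac12\int\big((1+|\nabla u|^2)^\alpha-1\big),\qquad
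\tilde E_\eps[u]=\frac12\int\big(|\nabla u|^2+\eps|\Delta u|^2\big).
\]
They are due to Sacks and Uhlenbeck \cite{SU} and to Lamm \cite{L1}, and their critical points are called $\alpha$-harmonic and $\eps$-harmonic. As $\alpha\searrow1$ or $\eps\searrow0$, critical points of bounded energy subconverge to a harmonic map together with finitely many harmonic spheres, the bubbles. One wants to know whether these pieces carry all the energy, and whether their images join up.

Lamm \cite{L1} proved the energy identity for $\eps$-harmonic maps into round spheres. Li and Zhu \cite{LZ} proved it, with the no neck property, for $\alpha$-harmonic maps into round spheres. Bayer and Roberts \cite{BR} obtained both properties for homogeneous targets, assuming an equivariant embedding in the $\eps$-harmonic case. Di Matteo and Lamm \cite{DL} recently treated homogeneous targets for approximations of the $n$-energy. All these proofs use the conservation laws that come from Killing fields.

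For general targets the energy identity is known for minimising sequences \cite{CT} and under an entropy condition \cite{L2}. Li and Wang \cite{LW1} and Roberts \cite{R} expressed the lost energy and the length of the neck in terms of the scale of the bubble; see also \cite{DL}. Li and Wang \cite{LW2} built a target with infinite fundamental group for which energy is lost, and Bayer and Roberts adapted this example to $\tilde E_\eps$. These results leave open which geometric property of the target decides the matter, and in particular whether symmetry is needed.

We answer this question for single bubbles in three-manifolds. The problem is local on the domain, so we work on the unit disc $D$ with a metric $e^{2\lambda}|dx|^2$, $\lambda\in C^\infty(\bar D)$. We identify $S^2$ with $\C\cup\{\infty\}$ and write $E_k$ for $\bar E_{\alpha_k}$ or $\tilde E_{\eps_k}$.

\begin{definition}\label{def:single}
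Let $u_k:D\to N$ be smooth and $\alpha_k$-harmonic with $\alpha_k\searrow1$, or $\eps_k$-harmonic with $\eps_k\searrow0$, and let $E_k[u_k]$ be bounded. The sequence has a \emph{single bubble} if there are a harmonic map $u_0:D\to N$, a non-constant harmonic map $\omega:S^2\to N$, points $x_k\to0$ and radii $r_k\to0$ such that
\[
u_k\to u_0\ \text{ in }C^1_\loc(D\setminus\{0\}),\qquad u_k(x_k+r_k\,\cdot)\to\omega\ \text{ in }C^1_\loc(\C),
\]
\[
\lim_{\Lambda\to\infty}\limsup_{k\to\infty}\sup_{\Lambda r_k\le\rho\le1/\Lambda}E_k[u_k;B_{2\rho}(x_k)\setminus B_\rho(x_k)]=0 .
\]
In the $\eps$-harmonic case we also require smooth convergence and $\eps_k/r_k^2\to0$, as provided by the blow-up in \cite{L1}. We set $\eta_k=\alpha_k-1$ or $\eta_k=\eps_k/r_k^2$, respectively.
\end{definition}

For such a sequence the \emph{energy identity} and the \emph{no neck property} are the statements
\begin{gather}
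E_k[u_k;B_{1/2}]\to E_0[u_0;B_{1/2}]+E_0[\omega],\label{EI}\\
\Big\|u_k-u_0-\omega\Big(\frac{\cdot-x_k}{r_k}\Big)+\omega(\infty)\Big\|_{L^\infty(B_{1/2})}\to0.\label{NN}
\end{gather}

\begin{definition}
A closed Riemannian three-manifold is \emph{fibred} if some finite cover is a sphere bundle over the circle with minimal fibres. It is \emph{Zoll} if its universal cover is a three-sphere whose unit tangent bundle is smoothly foliated by the Gauss lifts $\{(x,\nu(x)):x\in\Sigma\}$ of cooriented embedded minimal spheres $\Sigma$.
\end{definition}

Our main result is the following.

\begin{theorem}[Classification]\label{thm:main}
Let $N\subset\R^l$ be a closed three-manifold which is not aspherical. The following are equivalent.
\begin{enumerate}
\item Every $\alpha$-harmonic sequence with a single bubble satisfies \eqref{EI}.
\item Every $\alpha$-harmonic sequence with a single bubble satisfies \eqref{NN}.
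\item Every $\eps$-harmonic sequence with a single bubble satisfies \eqref{EI}.
\item Every $\eps$-harmonic sequence with a single bubble satisfies \eqref{NN}.
\item $N$ is fibred or Zoll.
\end{enumerate}
\end{theorem}

The topological hypothesis is the one under which \cite{SU} produces a harmonic sphere for every metric. Nothing is assumed about the metric, and the answer does not depend on the isometric embedding, although $\tilde E_\eps$ does.

Ambrozio, Marques and Neves \cite[Theorem C and \S2.2]{AMN1} constructed Zoll metrics on $S^3$ which are arbitrarily close to the round one and have trivial isometry group. So the two properties can hold without symmetry. On the other hand, they fail for every non-round ellipsoid in $\R^4$. Such an ellipsoid contains embedded minimal spheres of different areas, which by Lemma \ref{lem:spheres} is impossible for a Zoll metric. By \cite{AMN2}, Zoll metrics on $S^3$ are also characterised by the equality of the four spherical area widths.

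The two directions of Theorem \ref{thm:main} come from two more precise statements.

\begin{theorem}[Energy identity and no neck property]\label{thm:pos}
If $N$ is fibred or Zoll, then every sequence with a single bubble satisfies $r_k\ge c\,\eta_k^4$ for some $c>0$, as well as \eqref{EI} and \eqref{NN}.
\end{theorem}

The bubble may be a branched cover of any degree. The theorem applies to sequences on closed surfaces at every concentration point that carries one bubble.

Index and nullity of an immersed minimal sphere will refer to the second variation of area. We call the sphere \emph{integrable} if the nearby minimal spheres form a smooth family whose dimension equals the nullity.

\begin{theorem}[Loss of energy]\label{thm:neg}
Let $\Sigma$ be an immersed minimal sphere of index at most one in a closed three-manifold $N\subset\R^l$. Suppose that $\Sigma$ is neither integrable with index $0$ and nullity $1$, nor integrable with index $1$ and nullity $3$. Then there are an $\alpha$-harmonic and an $\eps$-harmonic sequence on the flat disc, each with a single bubble $\omega$ parametrising $\Sigma$ and with $u_0$ constant, such that
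\[
\liminf_{k\to\infty}E_0[u_k;B_{1/2}]>E_0[\omega].
\]
Both \eqref{EI} and \eqref{NN} fail for these sequences.
\end{theorem}

\begin{remark}
Condition (5) is in particular necessary for the energy identity on the disc with any number of bubbles. We do not prove that it is sufficient for several bubbles at one point. Our argument uses the global geometry of the bubble, so the usual induction on the number of bubbles does not apply. We also do not claim that the sequences of Theorem \ref{thm:neg} extend to closed surfaces.
\end{remark}

We now describe the proofs. By Pohozaev identities like those in \cite{LW1,L2,R}, a long neck has speed of order $\sqrt{\eta_k}$, and so it pulls on the bubble with a force of that size. The error in the harmonic map equation is only of order $\eta_k$. A bubble that can move in all directions therefore cannot be in equilibrium. The difficulty is that branched bubbles can have non-integrable Jacobi fields, even in the round $S^3$ \cite{LeW}. We exclude these by evaluating the Hopf differential near the branch points and applying a linear version of the Hopf-type uniqueness theorem of G\'alvez and Mira \cite{GM}.

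For the converse we attach a geodesic end to $\Sigma$ and choose the point of attachment so that the force is balanced. This is possible for any degeneracy of $\Sigma$, by Cheng's description of the nodal sets of second eigenfunctions \cite{C}. The passage from index one to a Gauss map that is a diffeomorphism is modelled on arguments for constant mean curvature spheres \cite{DM}.

\section{Neck estimates for $\eps$-harmonic and $\alpha$-harmonic maps}

Let $P_q$ be the orthogonal projection onto $T_qN$, let $A$ be the second fundamental form of $N$, and put $\tau(v)=P_v\Delta v=\Delta v-A(v)(\nabla v,\nabla v)$. From now on derivatives are Euclidean. We write $z=e^{t+i\theta}$ and $Q_j=[j,j+1]\times S^1$. A subscript $c$ refers to the metric $dt^2+d\theta^2$, so that $|\nabla_cv|=|z||\nabla v|$ and $\Delta_cv=|z|^2\Delta v$. Norms on $Q_j$ use this metric. We often drop the index $k$.

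\begin{lemma}\label{lem:cyl}
Let $a<b$ be integers and $V\in W^{2,4}([a,b]\times S^1)$. For $a+1\le t\le b-1$,
\begin{multline*}
\osc_{\{t\}\times S^1}\nabla_cV\le C\Big(e^{a-t}\max_{\{a\}\times S^1}|\nabla_cV|+e^{t-b}\max_{\{b\}\times S^1}|\nabla_cV|\\
+\sum_{j=a}^{b-1}e^{-|t-j|}\|\Delta_cV\|_{L^4(Q_j)}\Big).
\end{multline*}
\end{lemma}

\begin{proof}
Put $\zeta=t+i\theta$ and apply the Cauchy--Pompeiu formula to $V_\zeta$ with the kernel $\frac12\coth\frac{\zeta-\zeta'}2$. This kernel is locally in $L^{4/3}$, and for $|t-t'|\ge1$ it differs from $\pm\frac12$ by $O(e^{-|t-t'|})$.
\end{proof}

The circle mean of $\nabla_cV$ is controlled separately: $V_\theta$ has mean zero, and the mean of $V_t$ has the mean of $\Delta_cV$ as its derivative.

\begin{lemma}\label{lem:neck}
Let $u_k$ have a single bubble, with any closed target, and set $v_k(z)=u_k(x_k+r_kz)$. Fix a sufficiently large integer $t_0$ and let $T=T_k=\lfloor|\log r_k|\rfloor-t_0$. For large $k$,
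\begin{equation}\label{eq:tau}
\|\tau(v)\|_{L^4(D)}+\max_{0\le j<T}\|\tau_c(v)\|_{L^4(Q_j)}\le C\eta,
\end{equation}
and for $t_0\le t\le T$,
\begin{align}
|\nabla_cv|&\le C\big(e^{-t/2}+e^{(t-T)/2}+\sqrt\eta\big),\label{eq:grad}\\
\osc_{\{t\}\times S^1}\nabla_cv&\le C\big(e^{-t/2}+e^{(t-T)/2}+\eta\big),\label{eq:osc}\\
\int_{S^1}|\nabla_cv|^2\,d\theta&\ge c\eta.\label{eq:lower}
\end{align}
\end{lemma}

\begin{proof}
We use the small energy estimates \cite[Proposition 3.1]{SU} and \cite[Corollary 2.10]{L1}. In scale invariant form, they bound $\nabla v$ in $W^{1,4}$, respectively in every $C^m$, by the square root of the energy on a larger ball. Given $\delta>0$, we thus have $|\nabla_cv|\le\delta$ on $[t_0,T]\times S^1$ if $t_0$ is large. Moreover $v$ is bounded in $W^{2,4}$, respectively $C^4$, on $D$ and on each $Q_j$. The Euler--Lagrange equations are
\[
\tau(v)=-\eta\,\nabla\log\big(r^2+e^{-2\lambda}|\nabla v|^2\big)\cdot\nabla v,\qquad
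\tau(v)=\eta\,P_v\Delta(e^{-2\lambda}\Delta v),
\]
with $\lambda$ evaluated at $x_k+rz$. This gives \eqref{eq:tau}.

Next we claim that \eqref{eq:lower} holds and that
\begin{equation}\label{eq:poh}
\int_{S^1}|v_t|^2\,d\theta\le C\int_{S^1}|v_\theta|^2\,d\theta+C\eta .
\end{equation}
In the $\alpha$-harmonic case put $S=e^{-2\lambda}|\nabla u|^2$, $F=(1+S)^\eta$ and $\Pi=\eta SF-(F-1)$. Then
\[
0\le\eta F\big(S-\log(1+S)\big)\le\Pi\le\eta SF .
\]
Testing the equation with $(x-x_k)\cdot\nabla u$ on $B_\rho(x_k)$, where $\rho=re^t$, gives
\[
\frac12\int_{S^1}\Big(\alpha F\big(|v_t|^2-|v_\theta|^2\big)+\rho^2e^{2\lambda}\Pi\Big)d\theta
=\int_{B_\rho(x_k)}e^{2\lambda}\Pi\,\big(1+(x-x_k)\cdot\nabla\lambda\big)dx .
\]
The right side is at most $C\eta$ by the energy bound, and at least $c\eta$ because $\omega$ is not constant. The energy bound on the bubble region also gives $r^{-2\eta}\le C$, so $1\le F\le C$. This proves the claim.

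In the $\eps$-harmonic case the same test field gives
\[
\frac12\int_{S^1}\big(|v_t|^2-|v_\theta|^2\big)d\theta=\eta\int_{|z|\le e^t}e^{-2\lambda}|\Delta v|^2\big(1+rz\cdot\nabla\lambda\big)dz+O(\eta e^{-2t}).
\]
The last integral lies between positive constants, since $|\Delta v|\le C(1+|z|)^{-2}$ and $\Delta\omega\not\equiv0$. The claim follows when $t_0$ is large.

By \eqref{eq:poh}, $|\nabla_cv|\le C(\osc\nabla_cv+\sqrt\eta)$ on each circle. Let
\[
M=\sup_{[t_0,T]\times S^1}\frac{|\nabla_cv|}{e^{(t_0-t)/2}+e^{(t-T)/2}+\sqrt\eta}.
\]
Since $|\Delta_cv|\le C\delta|\nabla_cv|+|\tau_c(v)|$, Lemma \ref{lem:cyl} gives $M\le C+C\delta M$, where the coefficient of $\delta M$ does not depend on $t_0$. For small $\delta$ this is \eqref{eq:grad}. Applying Lemma \ref{lem:cyl} again, with $|\Delta_cv|\le C|\nabla_cv|^2+|\tau_c(v)|$, gives \eqref{eq:osc}.
\end{proof}

\section{Harmonic spheres in fibred and Zoll targets}

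Let $\iota:S^2\to N^3$ be a conformal minimal immersion with unit normal $\nu$. Let $K$ be the kernel of its Jacobi operator for area. In a conformal coordinate $w$, the functions $\psi\in K$ solve an equation $\psi_{w\bar w}=-q\psi$.

For a harmonic sphere $\omega$, let $L$ be the linearisation of $\tau$ at $\omega$. By a \emph{Jacobi field} we mean a vector field $J$ along $\omega$ with $LJ=0$. We recall some standard facts, see \cite{EM,LeW}. Suppose that $\omega=\iota\circ R$ with $R$ rational, and that $J$ is a Jacobi field on $S^2$. The linearised Hopf differential $\langle\nabla_zJ,\omega_z\rangle dz^2$ is holomorphic, so it vanishes. It follows that the normal component $\varphi=\langle J,\nu\circ R\rangle$ solves
\begin{equation}\label{eq:pull}
\varphi_{z\bar z}=-|R_z|^2(q\circ R)\,\varphi .
\end{equation}
The Jacobi fields with $\varphi=0$ are the fields $d\iota(\xi)$, where $\xi$ is a holomorphic section of $R^*TS^2$. Every $\psi\in K$ is the normal component of a Jacobi field along $\iota$.

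We also use the similarity principle. A solution of $|\Xi_{\bar z}|\le C|\Xi|$ on a punctured disc is locally, including near the puncture, a holomorphic function times a continuous function without zeros. So if a quadratic differential on $S^2$ satisfies such an inequality, has at most poles and is not identically zero, then the orders of its zeros and poles add up to $-4$.

For the rest of this section $N$ is fibred or Zoll. The minimal spheres in the definition will be called \emph{leaves}. Near a given leaf they form a smooth family $\iota_y$ of conformal immersions, whose normal variations fill a subspace $K_0\subset K$. In the fibred case $K_0$ is spanned by a positive function. In the Zoll case, since the Gauss lifts foliate,
\begin{equation}\label{eq:jet}
K_0\ni\psi\longmapsto(\psi(p),d\psi(p))\quad\text{is an isomorphism for every }p\in S^2 .
\end{equation}

For immersions, the Zoll case of the next lemma is due to G\'alvez and Mira \cite{GM}. We need to allow branch points.

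\begin{lemma}\label{lem:spheres}
Every non-constant harmonic map $\omega:S^2\to N$ has the form $\iota\circ R$, where $\iota$ parametrises a leaf and $R$ is rational.
\end{lemma}

\begin{proof}
Lift $\omega$ to the universal cover. It is weakly conformal, so it suffices to show that it lies in a leaf.

In the fibred case the leaves are the level sets of a submersion $y$. The trace of $\operatorname{Hess}y$ over a plane vanishes when the plane is $\ker dy$. Hence $|\Delta(y\circ\omega)|\le C|\nabla\omega||\nabla(y\circ\omega)|$, and $y\circ\omega$ is constant by the strong maximum principle.

In the Zoll case, the unit normal $\nu$ of $\omega$ extends smoothly over the branch points, because $\omega_z$ is a holomorphic section of $\omega^*TN\otimes\C$. Let $B_{(x,\nu)}$ be the second fundamental form of the leaf through $(x,\nu)$, and define
\[
\Xi=\langle\nabla_z\omega_z,\nu\rangle-B_{(\omega,\nu)}(\omega_z,\omega_z).
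\]
Then $\Xi\,dz^2$ is a smooth quadratic differential. Fix an unbranched point. By the Codazzi equation, the $\bar z$-derivative of the first term depends only on $(\omega,\nu,\omega_z)$. That of the second term depends on these data and, through a term bounded by $C|\omega_z|^2|\nabla_{\bar z}\nu|$ and linear in $\nabla_{\bar z}\nu$, on the shape operator. Compare $\omega$ with a conformal parametrisation of the leaf that has the same data $(\omega,\nu,\omega_z)$ at the point. For the leaf, $\Xi$ vanishes identically, and the two values of $\nabla_{\bar z}\nu$ differ by at most $C|\Xi|/|\omega_z|$. Therefore $|\Xi_{\bar z}|\le C|\omega_z||\Xi|$. As $\Xi$ has no poles, $\Xi\equiv0$. So the Gauss lift of $\omega$ is tangent to the foliation and stays in one leaf.
\end{proof}

Fix $\omega=\iota\circ R$. Let $\cM$ be the smooth finite-dimensional family of harmonic spheres $\iota_y\circ\tilde R$, with $\iota_y$ near $\iota$ and $\tilde R$ a rational map near $R$. Its tangent space $T_\omega\cM$ consists of the Jacobi fields whose normal component is $\psi\circ R$ for some $\psi\in K_0$. The functions in $K_0$ have no common zero, and neither do the holomorphic sections of $R^*TS^2$. Hence
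\begin{equation}\label{eq:span}
\{Z(\infty):Z\in T_\omega\cM\}=T_{\omega(\infty)}N .
\end{equation}

\begin{lemma}\label{lem:jacobi}
Let $J$ be a Jacobi field along $\omega$ on $S^2$. If its normal component $\varphi$ satisfies $\varphi_z=0$ at each branch point of $R$ in $\C$, then $J\in T_\omega\cM$.
\end{lemma}

No condition is imposed at $\infty$, where the neck will be attached.

\begin{proof}
In the fibred case, let $\psi\in K_0$ be positive. By \eqref{eq:pull}, $\varphi/(\psi\circ R)$ solves an elliptic equation without zeroth order term, so it is constant.

In the Zoll case, \eqref{eq:jet} gives smooth functions $a_0,a_1,a_2$ of $w$ such that
\[
\psi_{ww}=a_0\psi+a_1\psi_w+a_2\psi_{\bar w}\qquad\text{for all }\psi\in K_0 .
\]
Away from the branch points use $w=R(z)$ as a coordinate, and set
\[
\Xi_0=\varphi_{ww}-a_0\varphi-a_1\varphi_w-a_2\varphi_{\bar w}.
\]
At each point this is $(\varphi-\psi)_{ww}$, where $\psi\in K_0$ has the same one-jet as $\varphi$. So $\Xi_0\,dw^2$ is independent of the coordinate. Using $\varphi_{w\bar w}=-q\varphi$, we find that $\partial_{\bar w}\Xi_0+a_2\overline{\Xi_0}$ is a linear expression in the one-jet of $\varphi$. This expression vanishes on $K_0$, so it is zero by \eqref{eq:jet}.

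Write $\Xi_0\,dw^2=\Xi\,dz^2$. Then $|\Xi_{\bar z}|\le C|\Xi|$, and near a branch point
\[
\Xi=\varphi_{zz}-\frac{R_{zz}}{R_z}\varphi_z+O(1).
\]
Thus $\Xi\,dz^2$ is bounded near the finite branch points and has at most a simple pole at $\infty$. Its orders cannot add up to $-4$, so it vanishes. Hence the one-jet of $\varphi$ solves the same total differential system as the one-jets of the functions $\psi\circ R$. The complement of the branch set is connected, so $\varphi=\psi\circ R$ for some $\psi\in K_0$.
\end{proof}

\section{Energy identity and no neck property for fibred and Zoll targets}

\begin{proof}[Proof of Theorem \ref{thm:pos}]
We will show that
\begin{equation}\label{eq:short}
T_k\le4|\log\eta_k|+2\qquad\text{for large }k.
\end{equation}
This gives $r_k\ge c\eta_k^4$ and implies the theorem. Indeed, by \eqref{eq:grad} the Dirichlet energy of $v$ on $[t_1,T-t_1]\times S^1$ is at most $C(e^{-t_1}+\eta T)$, and its oscillation there is at most $C(e^{-t_1/2}+\sqrt\eta\,T)$. Both tend to zero as $k\to\infty$ and then $t_1\to\infty$. On the remaining regions we have $C^1$ convergence. This proves \eqref{NN}, and \eqref{EI} with $E_0$ on the left. Finally $E_k-E_0\to0$ on $B_{1/2}$, because $r^{-2\eta}\to1$ in the first case and $\eps\int|\Delta u|^2\le C\eta$ in the second.

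Suppose that \eqref{eq:short} fails along a subsequence, and put $T'=\lceil2|\log\eta|\rceil$. By Lemma \ref{lem:neck},
\begin{equation}\label{eq:Tprime}
|\nabla_cv|\le C(e^{-t/2}+\sqrt\eta)\quad(0\le t\le T'),\qquad
c\sqrt\eta\le\Big|\int_{S^1}v_t(T',\theta)\,d\theta\Big|\le C\sqrt\eta .
\end{equation}

\emph{Step 1: a Jacobi field with a point force.} By unique continuation, $\cM$ is immersed in $L^2(D)$ near $\omega$. Let $\omega_k\in\cM$ be closest to $v_k$ in $L^2(D)$. Then $\omega_k\to\omega$ smoothly, and $U_k=v_k-\omega_k$ is orthogonal to $T_{\omega_k}\cM$ in $L^2(D)$. Set
\[
d_k=|U_k(0)|+\sup_{|z|\le e^{T'}}(1+|z|)|\nabla U_k|,\qquad J_k=U_k/d_k .
\]
Since $|\nabla_c\omega_k|\le Ce^{-t}$, \eqref{eq:Tprime} gives $d_k\ge c\sqrt\eta$. We have
\[
\Delta U_k=A(v)(\nabla v+\nabla\omega_k,\nabla U_k)+\big(A(v)-A(\omega_k)\big)(\nabla\omega_k,\nabla\omega_k)+\tau(v),
\]
and $|J_k|\le C(1+t)$ for $t\ge0$. With \eqref{eq:tau} and \eqref{eq:Tprime} this yields
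\begin{equation}\label{eq:DJ}
\|\Delta_cJ_k\|_{L^4(Q_j)}\le C(e^{-j/2}+\sqrt\eta),\qquad0\le j<T',
\end{equation}
and a uniform $L^4$ bound for $\Delta J_k$ on $D$. As $\eta/d_k\to0$, a subsequence of $J_k$ converges in $C^1_\loc(\C)$ to a Jacobi field $J$ along $\omega|_\C$. It is orthogonal to $T_\omega\cM$ in $L^2(D)$.

We may assume that the circle mean of $\partial_tJ_k$ at $t=T'$ converges to a vector $f$. By \eqref{eq:DJ}, the mean at time $t$ differs from the mean at time $T'$ by at most $C(e^{-t/2}+\sqrt\eta\,T')$, and $\sqrt\eta\,T'\to0$. Together with Lemma \ref{lem:cyl} this gives
\[
\nabla_cJ=f\,dt+O(e^{-t/2}),\qquad f\in T_{\omega(\infty)}N .
\]

\emph{Step 2: the force vanishes.} For $Z\in T_\omega\cM$, Green's formula on large discs gives $2\pi\langle f,Z(\infty)\rangle=0$. So $f=0$ by \eqref{eq:span}. In view of \eqref{eq:Tprime}, this means that
\begin{equation}\label{eq:small}
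\sqrt{\eta_k}=o(d_k).
\end{equation}
Also $J$ is bounded with finite energy, so it extends to a smooth Jacobi field on $S^2$.

By \eqref{eq:Tprime} and \eqref{eq:small}, $\nabla_cJ_k\to0$ uniformly on $[T'-1,T']\times S^1$. Lemma \ref{lem:cyl}, \eqref{eq:DJ} and the estimate for the mean then give $|\nabla_cJ_k|\le Ce^{-t/2}+o(1)$ on $[1,T']\times S^1$. So at least half of the normalisation of $J_k$ is attained on a fixed compact set, and $J\ne0$.

\emph{Step 3: the branch points.} The Hopf differential $\Phi=\langle v_z,v_z\rangle$ satisfies $\Phi_{\bar z}=\frac12\langle\tau(v),v_z\rangle$. Apply the Cauchy--Pompeiu formula on $|z|\le e^{T'}$. By \eqref{eq:tau}, \eqref{eq:Tprime} and \eqref{eq:small},
\begin{equation}\label{eq:Phi}
\Phi=O(\eta)=o(d_k^2)\qquad\text{locally uniformly on }\C .
\end{equation}
Let $b\in\C$ be a branch point of $R$, and write $\omega_k=\iota_k\circ R_k$. Near $b$, let $e_k=(\partial_w\iota_k/|\partial_w\iota_k|)\circ R_k$, and let $\nu_k$ be the normal of $\iota_k$ composed with $R_k$. For the complex bilinear inner product, $\langle e_k,e_k\rangle=0$ and $\langle e_k,\bar e_k\rangle=1$. Decompose
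\[
v_z=A_1e_k+A_2\bar e_k+A_3\nu_k+n,\qquad n=(P_v-P_{\omega_k})v_z .
\]
Then
\[
\Phi=2A_1A_2+A_3^2+\langle n,n\rangle,\qquad A_3=d_k\langle\partial_zJ_k,\nu_k\rangle,\qquad|n|\le Cd_k|v_z| .
\]
The function $A_1$ converges uniformly to a positive multiple of $R_z$, which has positive winding number on small circles about $b$. So $A_1$ vanishes at points $z_k\to b$. At these points $v_z\to\omega_z(b)=0$, and \eqref{eq:Phi} gives $A_3(z_k)^2=o(d_k^2)$. Hence $\langle J_z,\nu\circ R\rangle(b)=0$. Since $\nu\circ R$ has zero derivative at $b$, the normal component of $J$ satisfies $\varphi_z(b)=0$.

Lemma \ref{lem:jacobi} now gives $J\in T_\omega\cM$. But $J$ is orthogonal to this space in $L^2(D)$, so $J=0$ by unique continuation. This contradicts Step 2.
\end{proof}

\section{Counterexamples to the energy identity}

In this section we prove Theorem \ref{thm:neg}. Let $\iota:S^2\to N$ be a conformal parametrisation of $\Sigma$ and let $m=\dim K$. We construct solutions on the whole plane which are close to $\iota$ on compact sets and follow a geodesic at infinity.

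\subsection*{Balancing the force}
We recall the following facts from \cite{C}; their proofs apply equally to Schr\"odinger operators. If $\Sigma$ has index one, then each non-zero $\psi\in K$ is a second eigenfunction, so it has exactly two nodal domains. On $S^2$ this prevents $\psi$ and $d\psi$ from vanishing at the same point. The nodal set is then a regular simple closed curve, and $m\le3$. If $m=3$, then \eqref{eq:jet} holds for $K$. If $\Sigma$ has index zero, then $K$ is trivial or spanned by a positive function.

\begin{lemma}\label{lem:balance}
Under the hypotheses of Theorem \ref{thm:neg} there are
\begin{enumerate}
\item numbers $s_k\searrow0$, a function $h\in K$, and conformal immersions $\iota_k\to\iota$ in $C^\infty$ with mean curvature vectors $s_k(h\nu+o(1))$;
\item a basis $\psi_1,\dots,\psi_m$ of $K$ and a continuous map $(p,\sigma):[-1,1]^m\to S^2\times(\R\setminus\{0\})$,
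\end{enumerate}
such that for each $i$
\begin{equation}\label{eq:faces}
\pm\Big(2\pi\sigma\psi_i(p)+\int_\Sigma h\psi_i\Big)>0\qquad\text{on the face }a_i=\pm1 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $m=0$, or that the index is one and $m\le2$. Take $\iota_k=\iota$, $h=0$, $\sigma=1$ and any $s_k\searrow0$. For $m=0$ any point $p$ will do. For $m=1$, let $p$ run along a path from $\{\psi_1<0\}$ to $\{\psi_1>0\}$.

For $m=2$, let $\gamma$ be the nodal curve of $\psi_1$. Green's formula on a nodal domain gives $\int_\gamma\psi_2\,\partial_n\psi_1=0$, and $\partial_n\psi_1$ has a fixed sign. The function $\psi_2$ does not vanish identically on $\gamma$, since otherwise a combination of $\psi_1$ and $\psi_2$ would vanish to second order at a point. So $\psi_2$ takes both signs on $\gamma$. Let $p$ parametrise a thin rectangle around an arc of $\gamma$ that joins points of opposite sign.

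In the remaining cases $\Sigma$ is not integrable. By the implicit function theorem, for each small $y\in K$ there is a unique small $y^\perp\perp K$ such that the normal graph of $y+y^\perp$ has mean curvature $H_y\in K$. Non-integrability means that $H_{y_k}\neq0$ for some $y_k\to0$. Put $s_k=\|H_{y_k}\|$ and let $\iota_k\to\iota$ be conformal parametrisations of these graphs. Along a subsequence, $H_{y_k}/s_k\to h\ne0$.

If the index is zero and $m=1$, take $\psi_1>0$ and fix $p$. Let $\sigma$ range over a small interval around the non-zero number $-\int h\psi_1/(2\pi\psi_1(p))$.

If the index is one and $m=3$, let $\delta_p\in K^*$ be evaluation at $p$. By \eqref{eq:jet}, $p\mapsto\delta_p/|\delta_p|$ is a local diffeomorphism from $S^2$ to the unit sphere of $K^*$, so it is onto. Hence $(p,\sigma)\mapsto2\pi\sigma\delta_p$ is a local diffeomorphism from $S^2\times(0,\infty)$ onto $K^*\setminus\{0\}$. Take a local inverse on a small coordinate cube centred at the functional $\psi\mapsto-\int h\psi$.
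\end{proof}

\subsection*{The approximate solutions}
Write $s=s_k$. We use parameters
\[
a=(a_1,\dots,a_m,f_1,f_2,\beta)\in\cB=[-1,1]^{m+2}\times[\beta_-,\beta_+],
\]
where $0<\beta_-<\beta_+$ are fixed below. Choose continuously a rotation $O_a$ of $S^2$ with $O_a(\infty)=p$, and an orthonormal basis $e_1,e_2$ of the tangent plane of $\Sigma$ at $p$. Put
\[
\omega=\iota\circ O_a,\qquad\omega_k=\iota_k\circ O_a,\qquad f=\sigma\nu(p)+f_1e_1+f_2e_2,
\]
\[
\eta=\beta s^2,\qquad r=e^{-1/\eta}.
\]
Note that $|f|$ is bounded away from zero on $\cB$.

We will solve $\cE(v):=\tau(v)+\cN(v)=0$ on $\C$. In the $\alpha$-harmonic case,
\[
\cN(v)=\eta\,\nabla\log(r^2+|\nabla v|^2)\cdot\nabla v .
\]
In the $\eps$-harmonic case, let $\Delta^\top=P_v\Delta$ act on vector fields tangent to $N$ along $v$, and set
\[
\cN(v)=-\eta(1-\eta\Delta^\top)^{-1}W(v),\qquad W(v)=P_v\Delta\big(A(v)(\nabla v,\nabla v)\big).
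\]
The inverse is defined on $H^1$ by the coercive form $\int|\xi|^2+\eta|\nabla\xi|^2$. With this choice,
\begin{equation}\label{eq:fourth}
P_v(\Delta v-\eta\Delta^2v)=(1-\eta\Delta^\top)\,\cE(v).
\end{equation}
So if $\cE(v)=0$, then $u(x)=v(x/r)$ is $\alpha$-harmonic with $\alpha=1+\eta$, respectively $\eps$-harmonic with $\eps=\eta r^2$.

The term $W(v)$ contains no third derivatives. Indeed, $n=A(v)(\nabla v,\nabla v)$ satisfies $P_vn=0$, so $W(v)=-(\Delta P_v)n-2\nabla P_v\cdot\nabla n$. Thus $W(v)$ is affine in $\nabla^2v$ and
\begin{equation}\label{eq:W}
|W(v)|\le C\big(|\nabla v|^2|\nabla^2v|+|\nabla v|^4\big).
\end{equation}

For $\R^l$-valued functions define
\begin{align*}
\|G\|_0&=\|G\|_{L^4(D)}+\sup_{j\ge0}e^{j/2}\big\||z|^2G\big\|_{L^4(Q_j)},\\
\|X\|_2&=|X(\infty)|+\|X\|_{W^{2,4}(B_2)}+\sup_{j\ge0}e^{j/2}\|X-X(\infty)\|_{W^{2,4}(Q_j)} .
\end{align*}
Let $\cJ$ be the space of Jacobi fields along $\omega$, which has dimension $m+6$. Fix $\chi\in C_c^\infty(D)$ with $\chi\ge0$ and $\chi\not\equiv0$. By unique continuation, $\int\chi\langle\cdot,\cdot\rangle$ is an inner product on $\cJ$.

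If $G$ is tangent along $\omega$ and $\|G\|_0<\infty$, there are a unique $Z\in\cJ$ and a unique tangent field $X=:\cG G$, orthogonal to $\cJ$ for this inner product, with
\begin{equation}\label{eq:green}
LX=G-\chi Z,\qquad\|X\|_2\le C\|G\|_0 .
\end{equation}
To see this, note that in the round metric the right side lies in $L^\kappa(S^2)$ for every $\kappa<4/3$. The Fredholm alternative gives $X\in W^{2,\kappa}(S^2)$. Lemma \ref{lem:cyl}, together with integration of the circle mean from infinity, then gives the decay rate $e^{-t/2}$.

Now let $X$ be any $\R^l$-valued function with $\|X\|_2\le M$, where $M$ is fixed below. Let $w$ be the nearest point projection of $\omega_k+sX$ to $N$. Consider the complete geodesic that leaves $w(\infty)$ with unit speed in the direction $P_{w(\infty)}f$. Let $\Theta:\R\times B_\delta\to N$ be Fermi coordinates along it, with $\delta$ depending only on $N$, and let $\mathbf e=(1,0,0)$. The Christoffel symbols $\Gamma$ of the pulled-back metric vanish on the axis and have bounded derivatives. For a fixed large integer $t_0$ we can write $w=\Theta(x)$ on $\{t\ge t_0\}$, with $x(\infty)=0$. For large $k$,
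\begin{equation}\label{eq:x}
\|x\|_{W^{2,4}(Q_j)}\le Ce^{-j/2}\qquad(j\ge t_0).
\end{equation}

In the $\eps$-harmonic case let $\ell(t)=s|f|t$. In the $\alpha$-harmonic case define $\ell$ by $\ell(0)=0$ and
\begin{equation}\label{eq:ell}
(r^2+e^{-2t}\ell'^2)^\eta\,\ell'=s|f| ,
\end{equation}
so that $\Theta(\ell(t)\mathbf e)$ solves $\cE=0$ exactly. Since $r^{2\eta}=e^{-2}$, in both cases
\begin{equation}\label{eq:ellbounds}
s|f|\le\ell'\le e^2s|f|,\qquad|\ell''|\le2\eta\ell',\qquad\ell'=s|f|(1+o(1))\ \text{ for }t\le4|\log s| .
\end{equation}
Take a cut-off function $\vartheta(t)$ which is $0$ for $t\le t_0$ and $1$ for $t\ge t_0+1$. Our ansatz is
\[
v=w\quad\text{for }t\le t_0,\qquad v=\Theta(x+\vartheta\ell\,\mathbf e)\quad\text{for }t\ge t_0 .
\]
Move $\cE(v)$ from $v$ to $w$ by keeping its Fermi components, and then apply $P_\omega$. We call the result $\bar\cE$. For large $k$ both operations are injective on tangent vectors.

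Let $Y=\vartheta(t)\,t\,|f|\,\partial_1$ along $\omega$, where $\partial_1$ is the first coordinate field of the Fermi chart at $\omega(\infty)$ in the direction $f$. Set
\[
G_a=LY+\tfrac12|\nabla\omega|^2\,(h\nu)\circ O_a .
\]
Since $|z|^2LY=O(te^{-t})$, the norms $\|G_a\|_0$ are bounded on $\cB$.

\begin{lemma}\label{lem:expand}
As $k\to\infty$, uniformly for $a\in\cB$ and $\|X\|_2\le M$,
\[
\big\|s^{-1}\bar\cE-LP_\omega X-G_a\big\|_0\to0 .
\]
\end{lemma}

\begin{proof}
Taylor expansion and Lemma \ref{lem:balance} give
\[
P_\omega\tau(w)=s\big(LP_\omega X+\tfrac12|\nabla\omega|^2(h\nu)\circ O_a\big)+o(s)\qquad\text{in }\|\cdot\|_0 .
\]
So we have to compare $\bar\cE-P_\omega\tau(w)$ with $sLY$.

In the $\eps$-harmonic case, Kato's inequality gives $|\cN(v)|\le\eta(1-\eta\Delta)^{-1}|W(v)|$. The kernel of $(1-\eta\Delta)^{-1}$ has mass one and decays exponentially at scale $\sqrt\eta$. Hence \eqref{eq:W} implies
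\begin{equation}\label{eq:Neps}
\|\cN(v)\|_0\le C\eta .
\end{equation}
In the $\alpha$-harmonic case $|\cN(v)|\le2\eta|\nabla^2v|$. So in both cases $\cN(v)=O(s^2)$ in $L^4_\loc$, and Taylor expansion gives $s^{-1}(\bar\cE-P_\omega\tau(w))\to LY$ in $L^4_\loc$. It remains to estimate the tails.

For $t\ge t_0+1$ we have, in Fermi coordinates,
\[
\tau_c(v)-\tau_c(w)=\ell''\mathbf e+\Gamma(x+\ell\mathbf e)(\nabla_cv,\nabla_cv)-\Gamma(x)(\nabla_cx,\nabla_cx),
\]
where $\nabla_cv=\nabla_cx+\ell'\mathbf e\,dt$. Also $|\Gamma(x+\ell\mathbf e)|\le C|x|$ and $|\Gamma(x+\ell\mathbf e)-\Gamma(x)|\le C\ell$. By \eqref{eq:x} and \eqref{eq:ellbounds}, the terms involving $\Gamma$ add up to $O(ste^{-t}+s^2e^{-t/2})$. We claim that
\begin{equation}\label{eq:Ntail}
\big\|\ell''\mathbf e+|z|^2\cN(v)\big\|_{L^4(Q_j)}\le C\eta e^{-j/2}.
\end{equation}
In the $\eps$-harmonic case this is \eqref{eq:Neps}. In the $\alpha$-harmonic case, using covariant derivatives in $(t,\theta)$,
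\[
|z|^2\cN(v)=2\eta\,\frac{\sum_{i,j}\langle\nabla_i\partial_jv,\partial_jv\rangle\,\partial_iv-|\nabla_cv|^2v_t}{r^2e^{2t}+|\nabla_cv|^2}.
\]
The second term of the quotient is a Lipschitz function of $\nabla_cv$, uniformly in $re^t$. The first is linear in the Hessian, with bounded coefficients. When $\nabla_cv$ is replaced by $\ell'\mathbf e\,dt$, these coefficients change by at most $C|\nabla_cx|/\ell'$, and the Hessian of the radial solution has size $|\ell''|\le2\eta\ell'$. The Hessians of $v$ and of the radial solution differ by $O(e^{-j/2})$ in $L^4(Q_j)$, and the metric along $v$ is Euclidean up to $O(|x|^2)$. The radial solution solves the equation exactly, so \eqref{eq:Ntail} follows.

Thus the region $t\ge t_1$ contributes at most $C(t_1e^{-t_1/2}+s)$ to the norm of $s^{-1}(\bar\cE-P_\omega\tau(w))-LY$. Let $k\to\infty$ and then $t_1\to\infty$.
\end{proof}

\subsection*{The finite-dimensional conditions}
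Choose $Z_1,\dots,Z_{m+2}\in\cJ$, continuously in $a$, as follows. For $i\le m$, $Z_i$ has normal component $\psi_i\circ O_a$ and $Z_i(\infty)=\psi_i(p)\nu(p)$. The fields $Z_{m+1},Z_{m+2}$ are tangent to $\Sigma$ and have the values $e_1,e_2$ at $\infty$. Together with the four fields $d\omega(\xi)$, where $\xi$ is one of the two translations, $\partial_\theta$ or $\partial_t$, they form a basis of $\cJ$. Define
\[
g_i=\frac1s\int_\C\langle\bar\cE,Z_i\rangle\,dz\quad(i\le m+2),\qquad
g_{m+3}=-\frac1{s^2}\int_{|z|\le s^{-4}}\langle\cE(v),v_t\rangle\,dz .
\]
Let $I_a=\int_\C|\nabla\omega|^2$ in the $\alpha$-harmonic case and $I_a=\int_\C|\Delta\omega|^2$ in the $\eps$-harmonic case. This is a positive continuous function of $a$.

\begin{lemma}\label{lem:g}
Uniformly for $a\in\cB$ and $\|X\|_2\le M$,
\begin{align*}
g_i&=2\pi\sigma\psi_i(p)+\int_\Sigma h\psi_i+o(1)&&(i\le m),\\
g_{m+j}&=2\pi f_j+o(1)&&(j=1,2),\\
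g_{m+3}&=\beta I_a-\pi|f|^2+o(1).
\end{align*}
\end{lemma}

\begin{proof}
For $Z\in\cJ$, Green's formula gives $\int\langle LP_\omega X,Z\rangle=0$ and $\int\langle LY,Z\rangle=2\pi\langle f,Z(\infty)\rangle$. The first two lines now follow from Lemma \ref{lem:expand}.

At $t=4|\log s|$ we have $\nabla_cx=O(s^2)$. So by \eqref{eq:ellbounds},
\[
\int_{|z|\le s^{-4}}\langle\tau(v),v_t\rangle\,dz=\frac12\int_{S^1}\big(|v_t|^2-|v_\theta|^2\big)d\theta=\pi s^2|f|^2+o(s^2).
\]
It remains to show that $\eta^{-1}\int_{|z|\le s^{-4}}\langle\cN(v),v_t\rangle\to-I_a$. By compactness of $\cB$ we may assume that $a$ converges. Then $v\to\omega$ in $W^{2,4}_\loc$.

In the $\alpha$-harmonic case, $\eta^{-1}\cN(v)\to\nabla\log|\nabla\omega|^2\cdot\nabla\omega$ in $L^4_\loc$, because $\omega$ is an immersion. The region $t\ge t_1$ contributes at most $C(e^{-t_1}+s^2|\log s|)$. Since $\omega$ is conformal, the limit is
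\[
\frac12\int_\C z\cdot\nabla|\nabla\omega|^2\,dz=-\int_\C|\nabla\omega|^2dz .
\]

In the $\eps$-harmonic case, test the equation $(1-\eta\Delta^\top)\cN(v)=-\eta W(v)$ against $P_v\phi$ with $\phi\in C_c^\infty$. This shows that $\eta^{-1}\cN(v)\to-W(\omega)=-P_\omega\Delta^2\omega$ weakly in $L^4_\loc$. The tails are controlled by \eqref{eq:Neps}, and the limit is
\[
-\int_\C\langle\Delta^2\omega,z\cdot\nabla\omega\rangle\,dz=-\int_\C|\Delta\omega|^2dz .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:neg}]
Choose $\beta_\pm$ so that $\pm(\beta_\pm I_a-\pi|f|^2)>0$ for all values of the other parameters, and put $M=1+\sup_a\|\cG G_a\|_2$. By \eqref{eq:faces} and Lemma \ref{lem:g}, for large $k$ each $g_i$ is positive on the upper face and negative on the lower face of $\cB$ in the $i$-th direction. Consider the map $(X,a)\mapsto(X',a')$ given by
\[
X'=-\cG\big(s^{-1}\bar\cE-LP_\omega X\big),\qquad a'=\text{the point of $\cB$ nearest to }a-g(X,a).
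\]
By Lemma \ref{lem:expand} it maps $\{\|X\|_2\le M\}\times\cB$ to itself when $k$ is large.

This set is convex, and it is compact for convergence of $X$ in $C^0(S^2)\cap C^1_\loc(\C)$. On it, such convergence implies weak convergence in $W^{2,4}_\loc$. The expressions $\tau(v)$, $W(v)$ and the $\alpha$-harmonic $\cN(v)$ are affine in $\nabla^2v$, with coefficients continuous in $(v,\nabla v,a)$. The linear problems defining $\cG$ and $(1-\eta\Delta^\top)^{-1}$ have unique solutions, with uniform weighted bounds. Hence the map is continuous for each fixed $k$, and the Schauder--Tychonoff theorem gives a fixed point $(X,a)$.

The signs on the faces force $g_i=0$ for all $i$. The field $X$ is tangent, so \eqref{eq:green} gives $\bar\cE=s\chi Z$ for some $Z\in\cJ$. On $D$ we have $v=w$. Thus
\[
\cE(v)=s\chi\hat Z,
\]
where $\hat Z$ is the tangent field along $v$ with $P_\omega\hat Z=Z$. In the $\eps$-harmonic case, elliptic regularity applied alternately to $\cN(v)$ and $v$ shows that $v$ is smooth.

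We claim that $Z=0$. The equations $g_i=0$ say that $\int\chi\langle Z,Z_i\rangle=0$ for $i\le m+2$ and that $\int\chi\langle\hat Z,v_t\rangle=0$. Let $\xi$ be a translation or $\partial_\theta$. These fields preserve the rescaled energies, and we claim that
\begin{equation}\label{eq:noether}
\int(r^2+|\nabla v|^2)^\eta\langle\cE(v),dv(\xi)\rangle=0,\quad\text{resp.}\quad
\int\langle(1-\eta\Delta^\top)\cE(v),dv(\xi)\rangle=0 .
\end{equation}
To prove this, use \eqref{eq:fourth} in the second case, and take the inner variation along $\phi(|z|/\rho)\xi$ for a cut-off function $\phi$. Only terms on the annulus $|z|\sim\rho$ remain. There $\nabla_cv$ is bounded in $W^{1,4}$. So the terms coming from $\eta|\Delta v|^2$ are $O(\rho^{-2})$, and the first order terms are $O(\rho^{-1})$ for a translation. For the rotation the first order terms are bounded by $C\sup|v_t||v_\theta|$, which tends to zero by \eqref{eq:x}. Letting $\rho\to\infty$ gives \eqref{eq:noether}.

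On the support of $\chi$ we have $v-\omega\to0$ in $W^{2,4}$ and $(r^2+|\nabla v|^2)^\eta\to1$, while $\|\Delta^\top(\chi\hat Z)\|_{L^4}\le C|Z|$. Therefore $\int\chi\langle Z,Z'\rangle=o(1)|Z|$ for every $Z'$ in our basis of $\cJ$. For large $k$ this forces $Z=0$. So $\cE(v)=0$, and $v$ is smooth in both cases.

Let $u_k(x)=v(x/r)$ on $D$, and pass to a subsequence along which $a$ converges. The disc corresponds to $t\le1/\eta$, and for $t\ge t_0+1$ we have
\[
\nabla_cv=\ell'\mathbf e\,dt+O(e^{-t/2}).
\]
It follows from \eqref{eq:ellbounds} that the Dirichlet energy is bounded and that
\[
E_0[u_k;B_{1/2}]=E_0[\omega]+\pi\int_0^{1/\eta}\ell'^2\,dt+o(1)\ge E_0[\omega]+\frac{\pi|f|^2}{\beta}+o(1).
\]
The regularised energies are bounded as well, since $(1+|\nabla u_k|^2)^\eta\le C$, respectively $\eps\int|\Delta u_k|^2\le C\eta$. The energy $E_k$ on $Q_j$ is at most $C(e^{-j}+s^2)$, and $\nabla u_k\to0$ locally uniformly away from the origin. Hence a subsequence has the single bubble $\omega$, with $u_0$ constant. In the $\eps$-harmonic case the convergence is smooth by \cite[Corollary 2.10]{L1}.

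Since $E_k\ge E_0$, the identity \eqref{EI} fails. On $t_1\le t\le1/\eta-t_1$ the map stays within $Ce^{-t_1/2}$ of a geodesic segment of length at least $c/s$. Its oscillation there is bounded below independently of large $t_1$, so \eqref{NN} fails too.
\end{proof}

\section{Classification of the targets}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Theorem \ref{thm:pos}, (5) implies (1)--(4). Conversely, assume one of (1)--(4). By Theorem \ref{thm:neg}, every immersed minimal sphere of index zero is integrable with nullity one, and every one of index one is integrable with nullity three. The same then holds in every cover of $N$.

\emph{Case 1: $N$ contains a stable immersed minimal sphere.} Pass to an orientable finite cover $N'$. Let $\mathcal Y$ be the set of oriented stable immersed minimal spheres in $N'$ with the same area as the given one, up to reparametrisation. An orientation-preserving reparametrisation that fixes an immersion of $S^2$ has a fixed point, so it is the identity.

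The minimal spheres near a member of $\mathcal Y$ form a one-parameter family. They have constant area, and they are stable because they carry a positive Jacobi function. So $\mathcal Y$ is a one-dimensional manifold. Schoen's curvature estimate \cite{S} bounds the second fundamental form of stable two-sided immersed minimal surfaces. Together with the area bound, it shows that $\mathcal Y$ is compact.

The spheres in one component of $\mathcal Y$ therefore form a sphere bundle over a circle. Its evaluation map to $N'$ is a local diffeomorphism, since the normal velocity has no zeros. It is thus a finite covering, and $N$ is fibred.

\emph{Case 2: $N$ contains no stable immersed minimal sphere.} By Meeks and Yau \cite{MY}, if $\pi_2(N)\ne0$ then a homotopically non-trivial sphere of least area exists and is an immersion. It would be stable, so $\pi_2(N)=0$. A non-compact simply connected three-manifold with trivial $\pi_2$ is contractible. As $N$ is not aspherical, its universal cover $\tilde N$ is compact, and so it is a three-sphere by the Poincar\'e conjecture \cite{MT}.

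Marques and Neves \cite[Theorem 3.4]{MN} proved that in a three-sphere without stable embedded minimal spheres, the least area of an embedded minimal sphere is attained by one of index one. Let $\mathcal Y$ be the set of cooriented embedded minimal spheres in $\tilde N$ with index one and this least area.

The minimal spheres near a member of $\mathcal Y$ form a three-parameter family. They are embedded, have the same area and have nullity at least three. By continuity of the eigenvalues they have index one. So $\mathcal Y$ is a three-dimensional manifold.

By White's compactness theorem for embedded minimal surfaces of bounded area and genus \cite{W}, a sequence in $\mathcal Y$ subconverges to an embedded minimal sphere with some multiplicity. The area is the least possible, so the multiplicity is one and the convergence is smooth. The limit has index at most one and is not stable. Hence $\mathcal Y$ is compact.

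Let $\mathcal U=\{(\Sigma,x):x\in\Sigma\}$ be the sphere bundle over one component of $\mathcal Y$, and consider the map $(\Sigma,x)\mapsto(x,\nu(x))$ from $\mathcal U$ to the unit tangent bundle of $\tilde N$. Each $\Sigma$ has index one and nullity three, so \eqref{eq:jet} holds for its kernel $K$. This says that the map is a local diffeomorphism. Since $\mathcal U$ is compact, it is a covering. The unit tangent bundle is $S^3\times S^2$, which is simply connected, so the map is a diffeomorphism. The Gauss lifts therefore foliate the unit tangent bundle, and $N$ is Zoll.
\end{proof}

\end{document}
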